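\documentclass[11pt,reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[colorlinks=true,linkcolor=magenta,citecolor=cyan]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}

\newcommand{\bA}{\mathbf{A}}
\newcommand{\bQ}{\mathbf{Q}}
\newcommand{\bZ}{\mathbf{Z}}
\newcommand{\bGm}{\mathbf{G}_{\mathrm{m}}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\sD}{\mathscr{D}}
\newcommand{\sL}{\mathscr{L}}
\newcommand{\sO}{\mathscr{O}}
\newcommand{\sU}{\mathscr{U}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fz}{\mathfrak{z}}
\newcommand{\ad}{\mathrm{ad}}
\newcommand{\red}{\mathrm{red}}
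\newcommand{\wt}{\widetilde}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Spin}{Spin}
\DeclareMathOperator{\Stab}{Stab}

\title{Central translates of conjugacy classes in reductive groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For every element $g$ of a simply connected semisimple group $G$, in any characteristic, we determine the subgroup scheme of the center which stabilizes the conjugacy class of $g$. Its identity component is $\sD L \cap Z(G)^0$, where $L$ is a minimal Levi subgroup containing $g$. This answers a question of Cotner, who treated regular elements. The description of the identity component extends to all twisted classes in all connected reductive groups, and it shows exactly which elements have smooth centralizer in good characteristic. We also compute the Picard group of the unipotent variety, and we answer a second question of Cotner, on the conjugacy of sections over a discrete valuation ring.
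\end{abstract}

\maketitle

\section{Introduction}

Fix an algebraically closed field $k$ of characteristic $p \geq 0$ and a simply connected semisimple $k$-group $G$. The center $Z(G)$ permutes the conjugacy classes of $G$ by translation. The stabilizer of the class $C_g$ of $g \in G(k)$ measures how the centralizer of $g$ grows under a central isogeny $\pi\colon G \to G'$, since the commutator with $g$ gives an isomorphism
\[
Z_{G'}(\pi(g))/\pi(Z_G(g)) \cong \ker\pi \cap \Stab_{Z(G)}(C_g).
\]
For semisimple $g$ this amounts to Steinberg's description of the component group of $Z_{G'}(\pi(g))$ \cite[\S\S 8--9]{Ste68}. Cotner \cite{Cot} observed that for unipotent $g$ the stabilizer can be a nontrivial infinitesimal group scheme, which then forces centralizers in $G'$ to be non-reduced. Here is one way to see this happen.

\begin{example}\label{ex:cycle}
Let $G = \SL_p$ with $p > 0$, and let $u$ be the permutation matrix of a $p$-cycle, a regular unipotent element. It normalizes the diagonal torus $T$, and $t \mapsto tut^{-1}u^{-1}$ is an isogeny $T \to T$. Hence $C_u$ contains the coset $Tu$. In particular it contains $\mu_p u$, and by homogeneity it is stable under the central $\mu_p$.
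\end{example}

The following problem is posed in \cite[Question 1.2]{Cot}.

\begin{question}\label{q:main}
Determine the group scheme $\Stab_{Z(G)}(C_g)$ for every $g \in G(k)$.
\end{question}

The main theorem of \cite{Cot} states that $\Stab_{Z(G)^0}(C_g) = \sD Z_G(t) \cap Z(G)^0$ when $g$ is regular with semisimple part $t$, where $\sD$ denotes the derived group. The unipotent classes of $\SL_n$ are treated in \cite[Proposition 4.24]{Cot}. We know of no other results on the infinitesimal part for classes which are not semisimple. In particular, the non-regular unipotent classes in types $\mathrm{B}$, $\mathrm{C}$, $\mathrm{D}$, $\mathrm{E}_7$ for $p = 2$ and in type $\mathrm{E}_6$ for $p = 3$ were left open.

We answer Question~\ref{q:main} in all cases. Write $g = tu$ for the Jordan decomposition. Choose a maximal torus $T$ containing $t$, with Weyl group $W$, and a base $\Delta_t$ for the root system of the connected reductive group $Z_G(t)$. The group
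\[
\Omega_t = \{w \in W : w(\Delta_t) = \Delta_t \text{ and } w(t)t^{-1} \in Z(G)(k)\}
\]
acts through diagram automorphisms on the set of unipotent classes of $Z_G(t)$. Let $\Omega_g \subset \Omega_t$ be the stabilizer of the class of $u$.

\begin{theorem}[Corollary~\ref{cor:untwisted}, Proposition~\ref{prop:points}]\label{thm:intro-main}
Let $g \in G(k)$ be arbitrary, and let $L$ be minimal among the Levi subgroups of $G$ containing $g$. Then
\[
\Stab_{Z(G)^0}(C_g) = \sD L \cap Z(G)^0.
\]
Moreover $\Stab_{Z(G)}(C_g) = (\sD L \cap Z(G)^0) \times \Omega_g$, where $\Omega_g$ is embedded in $Z(G)(k)$ by $w \mapsto w(t)t^{-1}$.
\end{theorem}

For instance, every distinguished unipotent class is stable under all of $Z(G)^0$, in bad characteristic as well as good. The first formula is the substance of the theorem, and we make it explicit for each simple group in Corollary~\ref{cor:table}. The factor $\Omega_g$ comes from Steinberg's results and the Jordan decomposition, as in \cite[Remark 4.25]{Cot}.

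There is a similar formula for twisted classes $C_{g,\sigma} = \{hg\sigma(h)^{-1} : h \in G\}$. These are treated in \cite[Theorem 4.14]{Cot} when $g$ is $\sigma$-regular and $G$ is the product of a torus and a simply connected group. Neither hypothesis is needed.

\begin{theorem}[Theorem~\ref{thm:twisted}]\label{thm:intro-twisted}
Let $G$ be any connected reductive $k$-group, let $\sigma$ be any automorphism of $G$, and let $g \in G(k)$. Put $\tau(h) = g\sigma(h)g^{-1}$. Let $L$ be the centralizer in $G$ of a maximal torus of $G^\tau$, and let $R(L)$ be the maximal central torus of $L$. Then
\[
\Stab_{Z(G)}(C_{g,\sigma})^0 = \bigl(Z(G) \cap (\sD L \cdot (1-\tau)R(L))\bigr)^0.
\]
\end{theorem}

The method of \cite{Cot} is to lift $g$ to characteristic $0$, and regularity is what controls the degeneration of the lifted class. We generalize Example~\ref{ex:cycle} instead. A tangent space argument reduces the problem to showing that $Z(G)^0$ stabilizes $C_{g,\sigma}$ when $G^\tau$ contains no nontrivial torus, and we may take $G$ to be simply connected. If $1-\tau$ is invertible on $Z(G)^0$, the claim is immediate. If not, we prove that $\tau$ preserves a proper connected reductive subgroup of maximal rank (Proposition~\ref{prop:subgroup}). Such a subgroup contains $Z(G)$, so we can conclude by induction. As the example shows, an inner automorphism of $G$ may be outer on the subgroup, so twisted classes are needed even for Theorem~\ref{thm:intro-main}. The argument uses neither the classification of unipotent classes nor the regular case.

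\subsection{Centralizers and Picard groups}

Now let $G$ be any connected reductive group, and suppose $p > 0$. Herpel \cite{Her} proved that the centralizers of all closed subgroup schemes of $G$ are smooth if and only if $p$ is \emph{pretty good} for $G$. This means that $p$ is good, $p \nmid |\pi_1(\sD G)|$, and $Z(G)$ is smooth \cite[Lemma 2.2]{Cot-flat}. For a regular unipotent $u$, the quotient $Z_G(u)/Z(G)$ is smooth if and only if $p \nmid |\pi_1(\sD G)|$ by \cite[Theorem 5.1]{Cot}. Theorem~\ref{thm:intro-main} gives a criterion which applies to each individual element.

\begin{theorem}[Theorem~\ref{thm:smooth}]
Let $g \in G(k)$, and let $L$ be a minimal Levi subgroup containing $g$.
\begin{enumerate}
\item If $p$ divides $|\pi_1(\sD L)|$, then $Z_G(g)/Z(G)$ is not smooth. The converse holds if $p$ is good for $G$.
\item If $p$ is good for $G$, then $Z_G(g)$ is smooth if and only if $p$ is pretty good for $L$.
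\end{enumerate}
\end{theorem}

Let $\pi$ be the universal cover of $\sD G$. By \cite[Lemma 5.12]{Cot}, the Picard group of the unipotent variety of $G$ contains the character group of $(\ker\pi)^0$, and equality is suggested in \cite[Remark 5.15]{Cot}. We prove this equality in Theorem~\ref{thm:pic}.

\subsection{Conjugacy of pure sections}

Let $A$ be a complete discrete valuation ring with fraction field $K$, and let $\cG$ be a reductive $A$-group scheme. Following \cite{Cot-flat}, call $x \in \cG(A)$ \emph{pure} if the two fibers of its centralizer have the same dimension. In connection with the lifting method, \cite[Question 4.27]{Cot} asks whether two pure sections which are conjugate on both fibers become conjugate over a finite extension of $A$. A positive answer is noted there for sections which are fiberwise regular, fiberwise semisimple, or fiberwise unipotent in good characteristic. We show that the answer is always positive, and that the hypothesis on the special fiber can be dropped.

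\begin{theorem}[Theorem~\ref{thm:pure}]
If $x, y \in \cG(A)$ are pure and $x_K$, $y_K$ are $\cG(\overline{K})$-conjugate, then $x$ and $y$ are $\cG(A')$-conjugate for some finite extension $A \subset A'$ of discrete valuation rings.
\end{theorem}

The proof is independent of Theorem~\ref{thm:intro-main}. It combines Grothendieck's connectedness theorem with the fact that conjugacy classes have even dimension. The analogous statement for actions on general smooth schemes, also raised in \cite{Cot}, is false (Example~\ref{ex:counter}).

Section~\ref{s:prelim} contains some general lemmas, and Section~\ref{s:subgroups} constructs the subgroups used in the induction. Theorems~\ref{thm:intro-main} and \ref{thm:intro-twisted} are proved in Section~\ref{s:stability}. The remaining results are in Sections~\ref{s:centralizers} and \ref{s:pure}.

\subsection{Notation and conventions}

Centers, centralizers, stabilizers, fixed loci and intersections are scheme-theoretic. Orbits carry their reduced structure. Reductive groups are smooth, and reductive group schemes have connected fibers.

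For a connected reductive group $G$, we write $R(G)$ for the maximal central torus. A \emph{Levi subgroup} is the centralizer of a torus. For semisimple $H$, the order of the kernel of the universal cover is denoted by $|\pi_1(H)|$.

We write $X^*(H)$ for the character group of a group scheme $H$. If $H$ is commutative and $\tau$ is an automorphism of $H$, then $1-\tau$ is the endomorphism $z \mapsto z\tau(z)^{-1}$.

\section{Preliminaries}\label{s:prelim}

\subsection{Twisted orbits}

Let $\tau$ be an automorphism of a connected reductive $k$-group $G$. Let $G$ act on itself by $h * x = hx\tau(h)^{-1}$, and let $C(G,\tau)$ be the orbit of $1$. It is a smooth locally closed subscheme, the orbit map $G \to C(G,\tau)$ is faithfully flat, and the stabilizer of $1$ is $G^\tau$. Define
\[
\Sigma(G,\tau) = \Stab_{Z(G)}(C(G,\tau)),
\]
where $Z(G)$ acts by translation. If $\tau(h) = g\sigma(h)g^{-1}$, then $C_{g,\sigma} = C(G,\tau)g$, so $\Sigma(G,\tau) = \Stab_{Z(G)}(C_{g,\sigma})$.

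Any $\tau$-equivariant homomorphism $H \to G$ of connected reductive groups carries $C(H,\tau)$ into $C(G,\tau)$. This holds on $k$-points, and hence as schemes because $C(H,\tau)$ is reduced.

\begin{lemma}\label{lem:intersection}
We have $\Sigma(G,\tau) = Z(G) \cap C(G,\tau)$. This is a closed subgroup scheme of $Z(G)$ containing $(1-\tau)Z(G)$.
\end{lemma}

\begin{proof}
Write $C = C(G,\tau)$. Since $1 \in C$, the stabilizer lies in $C$. Conversely, a point $z$ of $Z(G) \cap C$ with values in a $k$-algebra is fppf-locally of the form $h * 1$. Then $z^{-1} = h^{-1} * 1$, and $z \cdot (a * 1) = (ah) * 1$ for every local section $a$ of $G$. Thus $zC = C$. The stabilizer is therefore a locally closed subgroup scheme, hence closed. Finally, $(1-\tau)z = z * 1$ for $z \in Z(G)$.
\end{proof}

The next lemma is a variant of Richardson's tangent space argument \cite{Ric}. It does not require $G^\tau$ to be smooth.

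\begin{lemma}\label{lem:levi}
Let $S \subset G^\tau$ be a torus and let $L = Z_G(S)$. Then $C(L,\tau)$ is an open subscheme of $L \cap C(G,\tau)$. Consequently
\[
\Sigma(G,\tau)^0 = (Z(G) \cap \Sigma(L,\tau))^0.
\]
\end{lemma}

\begin{proof}
Write $C = C(G,\tau)$. The $*$-action of $S$ is ordinary conjugation, so $L \cap C = C^S$. The fixed locus of a torus on a smooth scheme is smooth, and its tangent space at a point is the space of fixed tangent vectors \cite[Proposition A.8.10]{CGP}. In particular $C^S$ is reduced, so we only need openness of the underlying set.

Let $H = (G^\tau)_{\red}$, which contains $S$, and let $X = G/H$. The natural map $X \to C$ is an equivariant homeomorphism. Since $S$ is smooth, it induces a homeomorphism $X^S \to C^S$. The tangent space of $X^S$ at the base point is $(\Lie G/\Lie H)^S$. This is the image of $(\Lie G)^S = \Lie L$, because $S$ is linearly reductive. Hence the orbit map $L \to X^S$ is smooth, and its image is open. This proves the first assertion.

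As $Z(G) \subset Z(L)$, Lemma~\ref{lem:intersection} now shows that $Z(G) \cap \Sigma(L,\tau)$ is an open subgroup scheme of $\Sigma(G,\tau)$.
\end{proof}

The preimage of the center under a central isogeny $G' \to G$ is $Z(G')$, so $Z(G')^0 \to Z(G)^0$ is faithfully flat. In particular, if $\pi\colon \wt{G} \to \sD G$ is the universal cover, then
\begin{equation}\label{eq:center}
Z(G)^0 = R(G) \cdot Z(\sD G)^0 = R(G) \cdot \pi(Z(\wt{G})^0).
\end{equation}

\subsection{Commutative algebra}

The following lemma is needed only in Section~\ref{s:pure}. It rests on a case of Grothendieck's connectedness theorem: if $B$ is a complete noetherian local domain of dimension at least $3$ and $f$ is a non-unit, then the punctured spectrum of $B/fB$ is connected \cite[Expos\'e XIII, Th\'eor\`eme 2.1]{SGA2}, \cite[Theorem 3.3]{HH}.

\begin{lemma}\label{lem:connected}
Let $A$ be a complete discrete valuation ring with residue field $k$, and let $Y$ be a normal flat $A$-scheme of finite type. If $Y_k$ is connected and reducible, then there is a point $\xi$ on two distinct irreducible components of $Y_k$ such that $\dim \sO_{Y_k,\xi} \leq 1$.
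\end{lemma}

\begin{proof}
Let $D$ be one component of $Y_k$ and let $D'$ be the union of the others. By connectedness $D \cap D'$ is nonempty. Let $\xi$ be one of its generic points. The punctured spectrum of $\sO_{Y_k,\xi}$ is the disjoint union of the nonempty closed subsets cut out by $D$ and $D'$, so it is disconnected.

Let $B$ be the completion of $\sO_{Y,\xi}$. It is a domain because $Y$ is normal and excellent. If $\varpi$ is a uniformizer of $A$, then the punctured spectrum of $B/\varpi B$ surjects onto that of $\sO_{Y_k,\xi}$, so it too is disconnected. Therefore $1 + \dim \sO_{Y_k,\xi} = \dim B \leq 2$.
\end{proof}

\section{Subgroups of maximal rank}\label{s:subgroups}

In this section $G$ is semisimple and simply connected, and $\tau$ is an automorphism of $G$. Let $\fg = \Lie G$, and let $\fg_{\ad}$ be the Lie algebra of the adjoint group $G_{\ad}$. The kernel of $\fg \to \fg_{\ad}$ is $\fz = \Lie Z(G)$, which consists of central semisimple elements. Our goal is the following statement.

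\begin{prop}\label{prop:subgroup}
If $\fz^\tau \neq 0$, then $G$ has a proper $\tau$-stable connected reductive subgroup of maximal rank.
\end{prop}

\subsection{Simply laced groups}

We first recall a standard duality.

\begin{lemma}\label{lem:duality}
If $G$ is simply laced, then $\dim \fg^\tau = \dim \fg_{\ad}^\tau$.
\end{lemma}

\begin{proof}
Consider the split forms of $G$ and $G_{\ad}$ over $\bZ$. Their Lie algebras are lattices in one $\bQ$-Lie algebra, with a Chevalley system $\{e_\alpha\}$ such that $[e_\alpha,e_{-\alpha}] = h_\alpha$ is the coroot. The first lattice has a basis consisting of the $e_\alpha$ and the simple coroots. The second has a basis consisting of the $e_\alpha$ and the fundamental coweights.

Since $G$ is simply laced, there is a unique invariant symmetric form over $\bQ$ with $(h_\alpha,h_\alpha) = 2$ for all roots $\alpha$. Invariance gives $(e_\alpha,e_{-\alpha}) = 1$ and $(h_\alpha,h) = \alpha(h)$ for $h$ in the Cartan subalgebra. So the form pairs the two lattices perfectly. It is preserved by the automorphism group scheme over $\bQ$, and hence over $\bZ$ by flatness of that group scheme.

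Thus $\fg_{\ad} \cong \fg^*$, compatibly with $\tau$. An invertible linear operator and its inverse transpose have fixed spaces of the same dimension.
\end{proof}

\begin{lemma}\label{lem:simply-laced}
Proposition~\ref{prop:subgroup} holds if $G$ is simply laced.
\end{lemma}

\begin{proof}
Let $Y \in \fg_{\ad}^\tau$ be nilpotent. Then $Y$ is tangent to the unipotent radical of a Borel subgroup \cite[14.25--14.26]{Bor}. The map $G \to G_{\ad}$ is an isomorphism on such unipotent radicals, so $Y$ has a nilpotent preimage $X \in \fg$. Now $\tau(X) - X \in \fz$, and therefore
\[
\tau(X) = (\tau(X) - X) + X
\]
is the Jordan decomposition of $\tau(X)$. Since $\tau(X)$ is nilpotent, we get $\tau(X) = X$. Thus the image of $\fg^\tau \to \fg_{\ad}^\tau$ contains every nilpotent element of the target.

The kernel of this map is $\fz^\tau \neq 0$, so by Lemma~\ref{lem:duality} the map is not surjective. Hence $\fg_{\ad}^\tau$ contains an element which is not nilpotent. Its semisimple part $Y_0$ is nonzero and fixed by $\tau$.

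Let $H$ be the identity component of the reduced stabilizer of $Y_0$ in $G$. Then $H$ is $\tau$-stable. The element $Y_0$ lies in $\Lie T_{\ad}$ for some maximal torus $T_{\ad}$ of $G_{\ad}$ \cite[11.8]{Bor}. The group $H$ is reductive of maximal rank, with roots those $\alpha$ for which $\mathrm{d}\alpha(Y_0) = 0$; see \cite[13.19]{Bor} and \cite[Lemma 3.7]{Ste75}. The simple roots form a basis of $X^*(T_{\ad})$, so their differentials do not all vanish at $Y_0$. Thus $H \neq G$.
\end{proof}

\subsection{Types B and C}

The next lemma is a form of the classical fact that in characteristic $2$ every symplectic transformation preserves a quadratic form with the given polarization; compare \cite{Dye}. We include the short proof.

\begin{lemma}\label{lem:BC}
Suppose $p = 2$ and $G$ is $\Spin_{2n+1}$ or $\Sp_{2n}$, with $n \geq 2$. Every element of $G(k)$ normalizes a connected semisimple subgroup of type $\mathrm{D}_n$.
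\end{lemma}

\begin{proof}
The isogenies $\Spin_{2n+1} \to \SO_{2n+1} \to \Sp_{2n}$ are bijective on $k$-points. By taking reduced preimages or images, it suffices to treat an element $g \in \SO(V,Q)(k)$, where $\dim V = 2n+1$.

The radical of the polar form of $Q$ is spanned by a vector $r$ with $Q(r) = 1$, and $gr = r$. If $gv - v = r$ for some $v \in V$, then $Q(v) = Q(v + r) = Q(v) + 1$, which is absurd. So there is a hyperplane $V'$ which contains $(g-1)V$ but not $r$. This hyperplane is $g$-stable, and $V$ is the orthogonal direct sum of $V'$ and $kr$. Hence $V'$ is nondegenerate, and $g$ normalizes $\SO(V',Q)$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:subgroup}]
Group the simple factors of $G$ into $\tau$-orbits. This writes $G$ as a product of $\tau$-stable subgroups, at least one of which satisfies the hypothesis. It suffices to treat that one. We may therefore assume $G = \prod_{i=0}^{m-1} \tau^i(G_0)$, where $G_0$ is simple and $\tau^m(G_0) = G_0$.

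By Lemma~\ref{lem:simply-laced} we may also assume that $G_0$ is not simply laced. Its center is not reduced, so $p = 2$ and $G_0$ is of type $\mathrm{B}_n$ or $\mathrm{C}_n$ with $n \geq 2$. Every automorphism of such a group is inner. By Lemma~\ref{lem:BC}, there is a $\tau^m$-stable subgroup $H_0 \subset G_0$ of type $\mathrm{D}_n$. The subgroup $\prod_{i=0}^{m-1} \tau^i(H_0)$ has the required properties.
\end{proof}

\section{Stability for twisted conjugacy classes}\label{s:stability}

Unless stated otherwise, $G$ is now an arbitrary connected reductive $k$-group, and $\tau$ is an arbitrary automorphism of $G$.

\subsection{Distinguished classes}

\begin{theorem}\label{thm:distinguished}
If $G^\tau$ contains no nontrivial torus, then $Z(G)^0 \subset \Sigma(G,\tau)$.
\end{theorem}

\begin{proof}
We use induction on $\dim G$, the case $G = 1$ being trivial.

By hypothesis, $1-\tau$ has finite kernel on $R(G)$. It is therefore surjective on $R(G)$, and $R(G) \subset \Sigma(G,\tau)$ by Lemma~\ref{lem:intersection}. Next, $\tau$ lifts to the universal cover $\pi\colon \wt{G} \to \sD G$, and $\wt{G}^\tau$ contains no nontrivial torus because $\pi$ is finite. By Lemma~\ref{lem:intersection}, $\pi$ carries $\Sigma(\wt{G},\tau)$ into $\Sigma(G,\tau)$. In view of \eqref{eq:center}, it suffices to prove the theorem for $\wt{G}$. Since $\dim \wt{G} \leq \dim G$, we may assume that $G$ is semisimple and simply connected. In particular, $Z(G)^0$ is infinitesimal.

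Suppose first that $(\Lie Z(G))^\tau = 0$. The kernel of $1-\tau$ on $Z(G)^0$ is then an infinitesimal group scheme with zero Lie algebra, so it is trivial. As $Z(G)^0$ is finite, we obtain $Z(G)^0 = (1-\tau)Z(G)^0 \subset \Sigma(G,\tau)$.

Otherwise, Proposition~\ref{prop:subgroup} provides a proper $\tau$-stable connected reductive subgroup $H$ of maximal rank. Every maximal torus of $G$ contains $Z(G)$, so $Z(G) \subset Z(H)$. The group $H^\tau \subset G^\tau$ contains no nontrivial torus, so the inductive hypothesis gives
\[
Z(G)^0 \subset Z(H)^0 \subset C(H,\tau) \subset C(G,\tau).
\]
We conclude by Lemma~\ref{lem:intersection}.
\end{proof}

\subsection{Arbitrary classes}

\begin{theorem}\label{thm:twisted}
Let $S$ be a maximal torus of $G^\tau$, let $L = Z_G(S)$, and let $L' = \sD L \cdot (1-\tau)R(L)$. Then
\[
\Sigma(G,\tau)^0 = (Z(G) \cap L')^0.
\]
\end{theorem}

\begin{proof}
The quotient $L/L'$ is a torus on which $\tau$ acts trivially, so $C(L,\tau) \subset L'$. Lemmas~\ref{lem:intersection} and \ref{lem:levi} therefore give $\Sigma(G,\tau)^0 \subset (Z(G) \cap L')^0$.

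For the other inclusion, let $S'$ be a torus in $(\sD L)^\tau$. It commutes with $S$, so $S' \subset S$ by maximality. Since $S$ is central in $L$, the group $S \cap \sD L$ is finite, and hence $S' = 1$. Thus Theorem~\ref{thm:distinguished} applies to $\sD L$ and gives
\[
Z(\sD L)^0 \subset Z(L) \cap C(\sD L,\tau) \subset \Sigma(L,\tau).
\]
We also have $(1-\tau)R(L) \subset \Sigma(L,\tau)$ by Lemma~\ref{lem:intersection}. The group $L'$ is connected reductive, with derived group $\sD L$ and maximal central torus $(1-\tau)R(L)$. Applying \eqref{eq:center} to $L'$, we find
\[
(Z(G) \cap L')^0 \subset Z(L')^0 = (1-\tau)R(L) \cdot Z(\sD L)^0 \subset \Sigma(L,\tau).
\]
Lemma~\ref{lem:levi} now shows that $(Z(G) \cap L')^0 \subset \Sigma(G,\tau)^0$.
\end{proof}

\subsection{Ordinary conjugacy classes}

Let $g \in G(k)$. A Levi subgroup $Z_G(S)$ contains $g$ if and only if the torus $S$ lies in $Z_G(g)$. Hence, as in Bala--Carter theory, the minimal Levi subgroups containing $g$ are the groups $L = Z_G(S)$ with $S$ a maximal torus of $Z_G(g)$. They are all conjugate, and $S = R(L)$.

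\begin{cor}\label{cor:untwisted}
If $L$ is a minimal Levi subgroup containing $g$, then $\Stab_{Z(G)}(C_g)^0 = (\sD L \cap Z(G))^0$.
\end{cor}

\begin{proof}
Apply Theorem~\ref{thm:twisted} to conjugation by $g$, which is trivial on $R(L)$.
\end{proof}

For the rest of this section, assume that $G$ is semisimple and simply connected. Every subgroup scheme of $Z(G)$ is the product of its identity component and its group of $k$-points. The following proposition therefore completes the proof of Theorem~\ref{thm:intro-main}, whose notation we use.

\begin{prop}\label{prop:points}
The map $w \mapsto w(t)t^{-1}$ is an isomorphism from $\Omega_g$ to $\Stab_{Z(G)}(C_g)(k)$.
\end{prop}

\begin{proof}
The group $M = Z_G(t)$ is connected by \cite[Theorem 8.1]{Ste68}. If $w \in \Omega_t$ has representative $n$ and $z = w(t)t^{-1}$, then $n$ normalizes $M = Z_G(zt)$. This defines the action of $\Omega_t$ on the unipotent classes of $M$.

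The map $w \mapsto z$ is a homomorphism because $W$ fixes the center. If $z = 1$, then $w$ lies in the Weyl group of $M$ and preserves $\Delta_t$, so $w = 1$. If $w \in \Omega_g$, then $ngn^{-1} = zt \cdot nun^{-1}$ is $M$-conjugate to $zg$, so $z$ stabilizes $C_g$.

Conversely, suppose $hgh^{-1} = zg$ with $h \in G(k)$ and $z \in Z(G)(k)$. Uniqueness of the Jordan decomposition gives $hth^{-1} = zt$ and $huh^{-1} = u$. So $h$ normalizes $M$ and preserves the $M$-class of $u$. For a suitable $m \in M(k)$, the element $mh$ normalizes $T$ and preserves $\Delta_t$. Its image in $W$ lies in $\Omega_g$ and maps to $z$.
\end{proof}

\begin{remark}
If $g = tu$ is regular, then $R(Z_G(t))$ is a maximal torus of $Z_G(g)$. So we may take $L \supset Z_G(t)$ with the same maximal central torus. The tori $T \cap \sD Z_G(t) \subset T \cap \sD L$ then have the same dimension, and so they coincide. Since $Z(G) \subset T$, we recover \cite[Theorem 1.3]{Cot}.
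\end{remark}

Now let $G$ be simple, with simple roots $\alpha_i$ and fundamental weights $\omega_i$ numbered as in \cite{Bou}. After conjugating $g$, we may assume that $L$ is a standard Levi subgroup. Let $I$ be the set of indices $i$ such that $\alpha_i$ is \emph{not} a root of $L$.

\begin{cor}\label{cor:table}
The group $\Stab_{Z(G)^0}(C_g)$ is trivial except in the following cases.
\begin{enumerate}
\item In type $\mathrm{A}_{n-1}$ with $p > 0$, it is $\mu_{p^r}$, where $p^r$ is the largest power of $p$ dividing $n$ and every element of $I$.
\item In type $\mathrm{B}_n$ with $p = 2$, it is $\mu_2$ if $n \notin I$.
\item In type $\mathrm{C}_n$ with $p = 2$, it is $\mu_2$ if every element of $I$ is even.
\item In type $\mathrm{D}_n$ with $p = 2$ and $I \cap \{n-1,n\} = \emptyset$, it is $Z(G)$ if every element of $I$ is even, and it is $\ker(\Spin_{2n} \to \SO_{2n})$ otherwise.
\item In type $\mathrm{D}_n$ with $p = 2$, $n$ even and $I \cap \{n-1,n\} = \{j\}$, it is $Z(G) \cap \ker\omega_j \cong \mu_2$ if every element of $I \setminus \{j\}$ is even.
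\item In type $\mathrm{E}_6$ with $p = 3$, it is $\mu_3$ if $I \subset \{2,4\}$, that is, if $L$ has type $2\mathrm{A}_2$, $2\mathrm{A}_2 + \mathrm{A}_1$, $\mathrm{A}_5$ or $\mathrm{E}_6$.
\item In type $\mathrm{E}_7$ with $p = 2$, it is $\mu_2$ if $I \subset \{1,3,4,6\}$.
\end{enumerate}
\end{cor}

\begin{proof}
Let $T$ be the standard maximal torus. The torus $T \cap \sD L$ is generated by the coroots $\alpha_i^\vee$ with $i \notin I$, so it equals $\bigcap_{i \in I} \ker\omega_i$. By Corollary~\ref{cor:untwisted}, the stabilizer is the common kernel in $Z(G)^0$ of the $\omega_i$ with $i \in I$. It remains to read off the classes of the $\omega_i$ modulo the root lattice from the tables in \cite{Bou}.

We have $\omega_i \equiv i\omega_1$ in types $\mathrm{A}$ and $\mathrm{C}$, and also in type $\mathrm{D}_n$ for $i \leq n-2$. In type $\mathrm{D}_n$ with $n$ odd, each of $\omega_{n-1}$ and $\omega_n$ generates $\bZ/4$, and $\omega_1$ has order $2$. For $n$ even, $\omega_1, \omega_{n-1}, \omega_n$ represent the three nonzero elements of $(\bZ/2)^2$. The fundamental weights outside the root lattice are $\omega_n$ in type $\mathrm{B}_n$, the weights $\omega_1,\omega_3,\omega_5,\omega_6$ in type $\mathrm{E}_6$, and the weights $\omega_2,\omega_5,\omega_7$ in type $\mathrm{E}_7$.
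\end{proof}

\section{Application to centralizers and Picard groups}\label{s:centralizers}

In this section $p > 0$, the group $G$ is connected reductive, and $\pi\colon \wt{G} \to \sD G$ is the universal cover. For $g \in G(k)$, choose $\wt{g} \in \wt{G}(k)$ with $g \in Z(G)(k)\pi(\wt{g})$. Let $H_g$ be the stabilizer of $g$ for the conjugation action of $\wt{G}$ on $G$, so that $H_g/Z(\wt{G}) = Z_G(g)/Z(G)$. Put
\[
\mu_g = \ker\pi \cap \Stab_{Z(\wt{G})}(C_{\wt{g}}).
\]

\subsection{Smoothness}

The exact sequence in the next lemma is a form of \cite[Lemma 4.15]{Cot}. What is new is the order of $\mu_g^0$.

\begin{lemma}\label{lem:sequence}
The map $h \mapsto h\wt{g}h^{-1}\wt{g}^{-1}$ gives an exact sequence
\[
1 \to Z_{\wt{G}}(\wt{g}) \to H_g \to \mu_g \to 1.
\]
If $L$ is a minimal Levi subgroup containing $g$, then the order of $\mu_g^0$ is the largest power of $p$ dividing $|\pi_1(\sD L)|$.
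\end{lemma}

\begin{proof}
The stated formula defines a faithfully flat map $\wt{G} \to C_{\wt{g}}\wt{g}^{-1}$. The group $H_g$ is the preimage of $\ker\pi \cap C_{\wt{g}}\wt{g}^{-1}$, which equals $\mu_g$ by Lemma~\ref{lem:intersection}. The restriction to $H_g$ is a homomorphism because its values are central. This gives the sequence.

The group $\wt{L} = \pi^{-1}(L)$ is a minimal Levi subgroup containing $\wt{g}$, so $\mu_g^0 = (\ker\pi \cap \sD\wt{L})^0$ by Corollary~\ref{cor:untwisted}. The derived group of a Levi subgroup of $\wt{G}$ is simply connected. Hence $\ker\pi \cap \sD\wt{L}$ is the kernel of the universal cover of $\sD L$.
\end{proof}

\begin{theorem}\label{thm:smooth}
Let $L$ be a minimal Levi subgroup containing $g$.
\begin{enumerate}
\item The group $Z_G(g)/Z(G)$ is smooth if and only if $Z_{\wt{G}}(\wt{g})/Z(\wt{G})$ is smooth and $p \nmid |\pi_1(\sD L)|$.
\item The group $Z_G(g)$ is smooth if and only if $Z_G(g)/Z(G)$ and $Z(L)$ are smooth.
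\item Suppose $p$ is good for $G$. Then $Z_G(g)/Z(G)$ is smooth if and only if $p \nmid |\pi_1(\sD L)|$, and $Z_G(g)$ is smooth if and only if $p$ is pretty good for $L$.
\end{enumerate}
\end{theorem}

\begin{proof}
By Lemma~\ref{lem:sequence}, $Z_G(g)/Z(G)$ is an extension of $\mu_g$ by $Z_{\wt{G}}(\wt{g})/Z(\wt{G})$. If it is smooth, then the finite quotient $\mu_g$ is \'etale, and the kernel is open and hence smooth. Conversely, an extension of smooth groups is smooth. This proves (1).

For (2), recall that $S = R(L)$ is a maximal torus of $Z_G(g)$. Suppose $Z_G(g)$ is smooth. Then so is $Z_G(g)/Z(G)$. Moreover, $Z_L(g)^0$ is a Cartan subgroup of $Z_G(g)^0$, so it is the product of $S$ and a unipotent group. The subgroup $Z(L)^0$ is of multiplicative type, so it lies in $S$. Thus $Z(L)^0 = S$ is smooth.

Conversely, suppose that $Z(L)$ and $Z_G(g)/Z(G)$ are smooth. Then $Z(G)^0 \subset Z(L)^0 = S \subset Z_G(g)_{\red}$. The group $Z_G(g)/Z(G)^0$ is \'etale over $Z_G(g)/Z(G)$, so it is smooth. It therefore equals its closed subgroup $Z_G(g)_{\red}/Z(G)^0$, which has the same $k$-points. Hence $Z_G(g)$ is reduced.

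If $p$ is good, then $Z_{\wt{G}}(\wt{g})/Z(\wt{G})$ is smooth for every $\wt{g}$; this consequence of Herpel's theorem is \cite[Corollary 2.5]{Cot-flat}. Since $p$ is also good for $L$, part (3) follows from (1) and (2).
\end{proof}

In bad characteristic the theorem reduces the question of smoothness to the groups $Z_{\wt{G}}(\wt{g})/Z(\wt{G})$. We do not determine when these are smooth.

\subsection{The unipotent variety}

Let $\sU$ and $\wt{\sU}$ be the reduced unipotent varieties of $G$ and $\wt{G}$, and let $\mu = (\ker\pi)^0$. The next result uses only the regular case of Theorem~\ref{thm:intro-main}.

\begin{theorem}\label{thm:pic}
There is an isomorphism $\Pic(\sU) \cong X^*(\mu)$.
\end{theorem}

\begin{proof}
Let $\wt{u} \in \wt{G}(k)$ be regular unipotent, and let $u = \pi(\wt{u})$. By \cite[Theorems 6.11 and 8.1]{Ste65}, $\wt{\sU}$ is normal and the complement of $C_{\wt{u}}$ in it has codimension at least $2$. The stabilizer of $C_{\wt{u}}$ is $Z(\wt{G})^0$. Hence $\mu_u = \mu$, and $\wt{\sU}$ is $\mu$-stable. The disjoint union of the translates of $\wt{\sU}$ by $(\ker\pi)(k)$ is then reduced and $\ker\pi$-stable, so it descends to $\sU$. Thus, as in \cite{Cot}, the map $\wt{\sU} \to \sU$ is a $\mu$-torsor and $\sU$ is normal.

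The group $\wt{G}$ has trivial Picard group and no nontrivial characters. Therefore every line bundle $\sL$ on the normal variety $\sU$ has a unique $\wt{G}$-linearization \cite[\S\S 4--5]{Bri}. Let $\chi_{\sL} \in X^*(H_u)$ be the character by which $H_u$ acts on the fiber at $u$. If $\chi_{\sL}$ is trivial, then $\sL$ is trivial on $C_u = \wt{G}/H_u$, and hence on $\sU$ by normality. So $\sL \mapsto \chi_{\sL}$ embeds $\Pic(\sU)$ in $X^*(H_u)$.

By Lemma~\ref{lem:sequence}, we may view $X^*(\mu)$ as the group of characters of $H_u$ which are trivial on $Z_{\wt{G}}(\wt{u})$. All of these occur, through the line bundles associated to the equivariant $\mu$-torsor $\wt{\sU} \to \sU$. It remains to prove that every $\chi_{\sL}$ is trivial on $Z_{\wt{G}}(\wt{u})$.

This centralizer is the product of $Z(\wt{G})$ and a unipotent group; see \cite[Lemma 3.4]{Cot-Spr} and \cite[Theorem 5.1]{Cot}. The unipotent factor has no nontrivial characters. The diagonalizable group $Z(\wt{G})$ acts trivially on the connected scheme $\sU$, so it acts on all of $\sL$ through a single character. At the fixed point $1 \in \sU$, this character is the restriction of a character of $\wt{G}$. It is therefore trivial.
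\end{proof}

\section{Conjugacy of pure sections}\label{s:pure}

Let $A$ be a complete discrete valuation ring with uniformizer $\varpi$ and fraction field $K$, and let $\cG$ be a reductive $A$-group scheme. There is no restriction on the characteristics.

\subsection{Degenerations of conjugacy classes}

In this subsection the residue field $k$ of $A$ is algebraically closed, and $G = \cG_k$. We will use three known results.
\begin{enumerate}
\item[(a)] A connected reductive $k$-group has finitely many unipotent classes \cite{Lus}.
\item[(b)] Every conjugacy class of $G$ has even dimension. For unipotent $u$ this follows from the formula $\dim Z_G(u) = \operatorname{rank} G + 2\dim\mathscr{B}_u$, where $\mathscr{B}_u$ is the variety of Borel subgroups containing $u$ \cite[II.10.15]{Spa}. For $g = tu$ in general, apply the formula to $u \in Z_G(t)^0$.
\item[(c)] If $B \to B'$ is an equivariant surjection of commutative $A$-algebras with $\cG$-action, then every invariant of $B'$ has a positive power which lifts to an invariant of $B$. This is geometric reductivity over $A$; see \cite{Ses} and \cite{FvdK}.
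\end{enumerate}

Fix $x \in \cG(A)$. Let $C \subset \cG_K$ be the conjugacy class of $x_K$, let $d = \dim C$, and let $X$ be the schematic closure of $C$ in $\cG$. The normalization $\nu\colon Y \to X$ is finite because $A$ is excellent, and it is an isomorphism over the smooth open subscheme $C$. The scheme $Y$ is affine, integral and $A$-flat. Its special fiber is nonempty, since $x \in X(A)$, and is of pure dimension $d$. As $\cG \times_A Y$ is normal and integral, the conjugation action of $\cG$ lifts to $Y$.

\begin{prop}\label{prop:irreducible}
The scheme $Y_k$ is irreducible and has finitely many $G$-orbits. In particular, $(X_k)_{\red}$ is the closure of a single conjugacy class, of dimension $d$.
\end{prop}

\begin{proof}
We first show that $Y_k$ is connected. An invariant function on $Y$ is constant on $C$, so it lies in $K \cap A[Y]$. This intersection is $A$, because $\varpi$ is not a unit in $A[Y]$. Any idempotent $e \in k[Y_k]$ is invariant, since $G$ is connected. By (c), $e$ is the image of an element of $A$. So $e \in \{0,1\}$.

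Next choose a closed embedding $\cG \subset \GL_{N,A}$. The characteristic polynomial is constant on $C$, and hence on $X$. Only finitely many points of a maximal torus of $G$ have a given characteristic polynomial. So the semisimple parts of the elements of $X(k)$ lie in finitely many classes. By (a), applied to their connected centralizers, $X_k$ consists of finitely many classes. Since $\nu$ is finite, $Y_k$ has finitely many orbits, each having the same dimension as its image. By (b), these dimensions are even.

Each irreducible component of $Y_k$ is $G$-stable, so it has a dense orbit, of dimension $d$. All of its other orbits have dimension at most $d-2$. Therefore two distinct components meet in dimension at most $d-2$, and every point $\xi$ of their intersection has $\dim\sO_{Y_k,\xi} \geq 2$. By Lemma~\ref{lem:connected}, $Y_k$ is irreducible.
\end{proof}

\subsection{Transporters}

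We now allow the residue field of $A$ to be arbitrary.

\begin{theorem}\label{thm:pure}
Let $x, y \in \cG(A)$ be pure, and suppose that $x_K$ and $y_K$ are $\cG(\overline{K})$-conjugate. Then there are a finite extension $A \subset A'$ of discrete valuation rings and an element $h \in \cG(A')$ such that $hxh^{-1} = y$.
\end{theorem}

\begin{proof}
Let $\cT \subset \cG$ be the schematic closure of the transporter from $x_K$ to $y_K$. It is $A$-flat, and it lies in the transporter from $x$ to $y$. It suffices to show that the special fiber of $\cT$ is nonempty. Indeed, $\cT$ then has a point in a quasi-finite faithfully flat $A$-algebra \cite[17.16.2]{EGA}. Since $A$ is complete, we may take this algebra to be finite and local. We obtain $A'$ by normalizing its quotient by a minimal prime.

The formation of $\cT$ commutes with extensions of discrete valuation rings. We may therefore assume that the residue field $k$ is algebraically closed, and use the notation of the previous subsection. Both $x_K$ and $y_K$ lie in $C(K) \subset Y(K)$. Since $\nu$ is finite, $x$ and $y$ lift to sections $\wt{x}, \wt{y} \in Y(A)$. By purity, the $G$-orbits of $\wt{x}_k$ and $\wt{y}_k$ both have dimension $d$. By Proposition~\ref{prop:irreducible}, they are the same orbit.

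Consider the orbit map $\phi\colon \cG \to Y$, $h \mapsto h\wt{x}$. It is a dominant morphism of integral schemes. Its nonempty geometric fibers are cosets of the stabilizer of $\wt{x}_K$ or of $\wt{x}_k$, so they all have pure dimension $\dim G - d$. Thus $\phi$ is equidimensional. As $Y$ is normal, Chevalley's criterion \cite[14.4.4]{EGA} shows that $\phi$ is universally open.

Hence $\phi^{-1}(\wt{y}) \to \Spec A$ is open, and we have just seen that its special fiber is nonempty. The complement of the closure of its generic fiber is an open set mapping into the closed point of $\Spec A$, so this complement is empty. That closure is contained in $\cT$, and so $\cT_k \neq \emptyset$.
\end{proof}

The following example shows that the theorem does not extend to actions on arbitrary smooth affine $A$-schemes, even for sections which are conjugate on both fibers.

\begin{example}\label{ex:counter}
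Let $\cG = \PGL_2$, and let $N = \bGm \rtimes \langle w \rangle$ be the normalizer of the diagonal torus. Let $N$ act on $\bA^4$ by
\[
t(a,b,c,d) = (ta,t^{-1}b,c,d), \qquad w(a,b,c,d) = (b,a,d,c).
\]
The scheme $\cG \times^N \bA^4$ is smooth and affine. Any element of $\cG$ carrying one point of the fiber $\bA^4$ to another lies in $N$. Take $x = (1,\varpi,\varpi,0)$ and $y = (\varpi,1,\varpi,0)$. Their stabilizers are trivial on both fibers, so they are pure. The element $w$ carries $x_k$ to $y_k$, and $\varpi \in \bGm(K)$ carries $x_K$ to $y_K$. The latter is the only element of $\cG(\overline{K})$ which does so, and it is not integral over any finite extension of $A$.
\end{example}

\end{document}
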